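\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Avf}{\operatorname*{Av}_{\mathbf f}}
\newcommand{\Avp}{\operatorname*{Av}_{p}}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\title[Extreme values of quadratic twists]{Extreme values of quadratic twists\\ of modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every Hecke eigenform $f$ of weight about $K$, we show that the central values of the quadratic twists of $f$ by primes of size $X=\exp((\log K)^\kappa)$, $0<\kappa<1$, reach the Farmer--Gonek--Hughes order
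\[\exp\big(c\sqrt{\log X\log\log K}\big).\]
When $X$ is a small power of $K$ they reach the Bondarenko--Seip order. Both results hold simultaneously for any fixed number of forms.
\end{abstract}

\maketitle

\section{Introduction}

This paper finds large values of $L(1/2,f\otimes\chi_d)$, where $f$ is a typical Hecke eigenform and $\chi_d$ runs over quadratic characters. Write $\log_j$ for the logarithm iterated $j$ times. For fixed $f$ and $|d|\le X$, the Riemann hypothesis for these $L$-functions gives the upper bound $\exp(C\log X/\log_2X)$; see \cite{CS}. The random models of Farmer, Gonek and Hughes \cite{FGH} point to a much smaller maximum,
\begin{equation}\label{fgh}
\max_{|d|\le X}L(1/2,f\otimes\chi_d)=\exp\big((c+o(1))\sqrt{\log X\log_2X}\big).
\end{equation}

Soundararajan's resonance method \cite{S1} gives the lower bound $\exp(c\sqrt{\log X/\log_2X})$ in this family; see \cite{GKS}, and \cite{HaL} for central derivatives. For the zeta function, Bondarenko and Seip \cite{BS} gained a factor $\sqrt{\log_3X}$ in the exponent, and de la Bret\`eche and Tenenbaum \cite{BT} improved the constant. The same gain was obtained by Darbar and Maiti \cite{DM} for quadratic Dirichlet $L$-functions under GRH, and by Campos-Vargas \cite{CV} for class group $L$-functions on average over the discriminant. All of these arguments use nonnegative Dirichlet coefficients, which a cusp form does not have (see the discussion in \cite{S2}). They also depend on primes of size $(\log X)^{1+o(1)}$, and \cite{CV} asks whether the order in \eqref{fgh} could be reached with larger primes alone.

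We reach that order for the twists of almost every form of large weight, and we resonate only at large primes. Fix $\eta\in\{\pm1\}$. Let $\cH$ be the set of normalized Hecke eigenforms for $\mathrm{SL}_2(\mathbb Z)$ with weight $k\in(K,2K]$ and $i^k=\eta$, so that $|\cH|\asymp K^2$. For a prime $p\equiv\eta\pmod 4$ let $\chi_p=(\frac{\cdot}{p})$, the character of discriminant $\eta p$. Then $f\otimes\chi_p$ has root number $+1$ for every $f\in\cH$.

Throughout, $\theta\in[\frac12,1)$ is a number such that no $L$-function of a real Dirichlet character vanishes in $\Re s>\theta$. By \cite[Theorem 1.1]{OAI} one may take $\theta=\frac78$, and proofs that $\theta=\frac12$ is admissible have recently been circulated \cite{Liu}. We assume nothing about the zeros of modular $L$-functions.

\begin{thm}\label{main}
Fix $r\ge1$, $0<\kappa<1$, and positive numbers $v_1,\dots,v_r$ with
\begin{equation}\label{ball}
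v_1^2+\dots+v_r^2<4(1-\theta).
\end{equation}
Let $(\log K)^\kappa\le\log X\le\log K/(\log_2K)^3$, and put
\[\Lambda=\log\frac{\log K}{\log X\,(\log_2K)^2}.\]
For all but a proportion $O(1/\log K)$ of the tuples $(f_1,\dots,f_r)\in\cH^r$, there is a prime $p\in[X,2X]$ with $p\equiv\eta\pmod4$ and
\[L(1/2,f_i\otimes\chi_p)\ge\exp\big(v_i\sqrt{\Lambda\log X}\big)\qquad(1\le i\le r).\]
\end{thm}

Take $r=1$ and $\log X=(\log K)^\kappa$. Then almost every $f$ has a twist with
\[L(1/2,f\otimes\chi_p)\ge\exp\big(c\sqrt{\log X\log_2K}\big),\qquad c<2\sqrt{(1-\theta)(1-\kappa)},\]
and since $\log_2X=\kappa\log_2K$ this is the order in \eqref{fgh}. With $\theta=\frac12$ any $c<\sqrt{2-2\kappa}$ is allowed. The heuristic of \cite{FGH}, applied to this family, predicts the constant $\sqrt{2-\kappa}$, so the two agree as $\kappa\to0$. At the other end of the range the weight is only about $X^{(\log_2X)^3}$. There the exponent has order $\sqrt{\log X\log_3X}$, which exceeds the Bondarenko--Seip exponent for a family of this size by the factor $\sqrt{\log_2X}$.

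Theorem \ref{main} does not prove the lower bound in \eqref{fgh} for any fixed form. It measures the maximum against the number of twists. Measured against the analytic conductor $(kp)^2$, its values are smaller than those of Bondarenko and Seip. Our second result reaches their order in terms of the conductor as well, with no positivity of coefficients.

\begin{thm}\label{second}
Fix $r\ge1$, positive $v_1,\dots,v_r$ satisfying \eqref{ball}, and $0<a\le1/(500r)$. Let $X=K^a$. For all but a proportion $O(1/\log K)$ of the tuples $(f_1,\dots,f_r)\in\cH^r$, there is a prime $p\in[X,2X]$ with $p\equiv\eta\pmod4$ and
\[L(1/2,f_i\otimes\chi_p)\ge\exp\Bigg(v_i\sqrt{\frac{\log X\log_3X}{\log_2X}}\Bigg)\qquad(1\le i\le r).\]
\end{thm}

By the Kohnen--Zagier formula \cite{KZ}, both theorems also give large Fourier coefficients, at a common prime index, for almost all tuples of eigenforms of half-integral weight in the plus space. Heap and Li \cite{HL} found simultaneous extreme values of pairs of $L$-functions at the scale of \cite{S1}. Dong and Li \cite{DL} used a long resonator under GRH to find small values of prime twists of an elliptic curve.

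Averaging over a base point in order to find the maximum in a thin family is familiar from work on $\zeta$ in short intervals \cite{ABBRS,AOR}. Here the average over $f$ does two further things. It makes mixed moments of every order accessible, and it allows them to be twisted by integers much larger than any power of the conductor. Can Theorem \ref{second} be proved for a single form without its Riemann hypothesis, and does Theorem \ref{main} persist when $K$ is a power of $X$?

\section{Technical preliminaries}

Implied constants may depend on all parameters that are described as fixed, and $K$ is large. The Hecke eigenvalues are normalized so that Deligne's bound reads $|\lambda_f(n)|\le\tau(n)$. We write $\Avf$ for the average over $\mathbf f=(f_1,\dots,f_r)\in\cH^r$. Put
\[N=K^{6/5},\qquad Y=K^{1/5}.\]
We first record the approximate functional equation in a form that separates $k$, $n$ and $p$.

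\begin{lemma}\label{afe}
Let $f\in\cH$ have weight $k$, and let $p\le2K^{1/30}$ be a prime with $p\equiv\eta\pmod4$. For every fixed $A$,
\[L(1/2,f\otimes\chi_p)=2\sum_{n\le N}\frac{\lambda_f(n)\chi_p(n)}{\sqrt n}V_k\Big(\frac np\Big)+O(K^{-A}),\]
where
\[V_k(\xi)=\frac1{2\pi i}\int_{(1/\log K)}g_k(u)\xi^{-u}\,du,\qquad g_k(u)=\frac{\Gamma(k/2+u)}{\Gamma(k/2)}\frac{e^{u^2}}{(2\pi)^uu}.\]
On the line of integration $g_k(u)\ll e^{-(\Im u)^2}\log K$. Also $V_k(\xi)=1+O(K^{-A})$ for $0<\xi\le K^{1/2}$.
\end{lemma}

\begin{proof}
The function $(p/2\pi)^u\Gamma(k/2+u)L(1/2+u,f\otimes\chi_p)$ is entire and even in $u$. Integrating it against $e^{u^2}/u$ gives the formula with the sum taken over all $n$ and no error term. For bounded $c=\Re u$ we have
\[|\Gamma(k/2+u)|\le\Gamma(k/2+c)\ll K^c\,\Gamma(k/2),\]
which gives the bound for $g_k$. Moving the contour to the right and to the left gives $V_k(\xi)\ll(K/\xi)^c$ and $V_k(\xi)=1+O((\xi/K)^c)$ for every fixed $c>0$. The first estimate removes the terms $n>N$, and the second gives the last assertion.
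\end{proof}

The average over forms enters only through the large sieve.

\begin{lemma}\label{sieve}
For complex numbers $c(n_1,\dots,n_r)$ supported on $n_1,\dots,n_r\le K^{3/2}$,
\[\Avf\Big|\sum_{n_1,\dots,n_r}c(n_1,\dots,n_r)\prod_{i=1}^r\lambda_{f_i}(n_i)\Big|^2\ll(\log K)^{4r}\sum_{n_1,\dots,n_r}|c(n_1,\dots,n_r)|^2.\]
\end{lemma}

\begin{proof}
The holomorphic case of \cite[Theorem 2]{DI} gives, for $T\ge\frac12$,
\[\sum_{f\in\cH}\frac1{L(1,\mathrm{Sym}^2f)}\Big|\sum_{T<n\le2T}c(n)\lambda_f(n)\Big|^2\ll_\epsilon(K^2+T^{1+\epsilon})\sum_{T<n\le2T}|c(n)|^2.\]
We have $L(1,\mathrm{Sym}^2f)\ll(\log K)^3$, and a dyadic subdivision costs one more logarithm. This is the case $r=1$. The general case follows by applying it to each variable in turn.
\end{proof}

Next we average over twists. Fix a smooth $\Phi\ge0$, supported in $[1,2]$ and not identically zero. Let $\Avp$ be the average over primes $p\equiv\eta\pmod4$ with weights proportional to $\Phi(p/X)\log p$. The following estimate is standard; a version of it is used with a long resonator in \cite{DWZZ}.

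\begin{lemma}\label{chars}
Fix $\epsilon>0$. Let $X\le K$ be large, $n\ge1$ and $|\Re s|\le r/\log K$. Then
\[\Avp\,p^s\chi_p(n)=\mathbf 1_{n=\square}\Avp\,p^s+O\big(X^{\theta-1+\epsilon}(1+|s|)\log 2n\big).\]
\end{lemma}

\begin{proof}
The total weight is $\asymp X$. If $n$ is a square, only the primes $p\mid n$ contribute to the error, and they give $O(X^{-1}\log2n)$. Otherwise $\chi_p(n)\mathbf 1_{p\equiv\eta\,(4)}=\frac12(\frac{4n}p)+\frac\eta2(\frac{-4n}p)$, and both Kronecker symbols are nonprincipal real characters modulo $4n$. For such a character $\psi$, with $\Lambda(m)$ the von Mangoldt function and $\widetilde\Phi$ the Mellin transform,
\[\sum_m\Lambda(m)\psi(m)m^s\Phi(m/X)=-\frac1{2\pi i}\int_{(2)}\frac{L'}L(w,\psi)\widetilde\Phi(w+s)X^{w+s}\,dw.\]
Move the contour to $\Re w=\theta+\epsilon$. No pole is crossed, and on the new line $L'/L\ll\log(n(2+|w|))$. Higher prime powers contribute $O(X^{1/2})$, so the lemma follows.
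\end{proof}

We use two random models. The letter $\ell$ always denotes a prime. Let $\XX$ be the completely multiplicative function whose values $\XX(\ell)$ are independent uniform signs. Let $U$ be the multiplicative function with $U(\ell^j)=\sin((j+1)\phi_\ell)/\sin\phi_\ell$, where the angles $\phi_\ell$ are independent and have the Sato--Tate law. The variables $U(n)$ are orthonormal and satisfy the Hecke relations
\[U(m)U(n)=\sum_{e\mid(m,n)}U(mn/e^2).\]
In both models all mixed moments are nonnegative. We write $\|\cdot\|_q$ for the $L^q$ norm in either model.

Given a finite sum $D=\sum c(n)U(n)$, a form $f$, and a completely multiplicative function $x$ with values in $\{0,\pm1\}$, put
\[D(f,x)=\sum_nc(n)\lambda_f(n)x(n).\]
If $W$ is another such sum and $x$ does not vanish at any index occurring in $W$, the Hecke relations give
\begin{equation}\label{hecke}
(DW)(f,x)=D(f,x)\,W(f,x).
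\end{equation}

Our last preliminary says that the eigenvalues of a typical tuple are nearly orthonormal at the primes. It plays the role that the supply of split primes plays in \cite{CV}.

\begin{lemma}\label{cov}
Let $\omega_\ell$ be real numbers supported on $\ell\le K^{1/100}$. For all but a proportion $O((\log K)^{-2})$ of $\mathbf f\in\cH^r$, we have for all $i,j$
\[\Big|\sum_\ell\omega_\ell\big(\lambda_{f_i}(\ell)\lambda_{f_j}(\ell)-\mathbf 1_{i=j}\big)\Big|\le(\log K)^{1/5}\Big(\sum_\ell\omega_\ell^2\Big)^{1/2}.\]
\end{lemma}

\begin{proof}
For $i=j$ the sum is $\sum\omega_\ell\lambda_{f_i}(\ell^2)$. In either case, expand its $25$th power by the Hecke relations and apply Lemma \ref{sieve} in one or two variables. This bounds its $50$th moment by $O((\log K)^8)$ times that of $\sum\omega_\ell U(\ell^2)$ or of $\sum\omega_\ell U(\ell)U'(\ell)$, where $U'$ is an independent copy of $U$. These are weighted sums of independent, centered, bounded variables, so their $50$th moments are $O((\sum\omega_\ell^2)^{25})$. Now apply Markov's inequality.
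\end{proof}

\section{The resonance method}

\subsection{Setup}
Write $L_i(p)=L(1/2,f_i\otimes\chi_p)$ and $[r]=\{1,\dots,r\}$. These central values are nonnegative by \cite{KZ}. For a weight $w(p)\ge0$ and $I\subseteq[r]$, let
\[\cS_I=\Avp\,w(p)\prod_{i\in I}L_i(p).\]
We detect simultaneous large values by the device of Heap and Li \cite{HL}. Suppose that $T_1,\dots,T_r>0$ and
\begin{equation}\label{detect}
\cS_{[r]}>\sum_{j=1}^rT_j\,\cS_{[r]\setminus\{j\}}.
\end{equation}
Then some prime $p$ in the average has $L_j(p)>T_j$ for every $j$. Indeed, at any other prime we have $\prod_iL_i(p)\le\sum_jT_j\prod_{i\ne j}L_i(p)$.

We will compare $\cS_I$ with the corresponding moment of the short Euler products
\[\cE(f,\XX)=\prod_{\ell\le z}\Big(1-\frac{\lambda_f(\ell)\XX(\ell)}{\sqrt\ell}+\frac1\ell\Big)^{-1}.\]
For the rest of this section assume that
\begin{equation}\label{range}
(\log K)^\kappa\le\log X\le\frac{\log K}{30},\qquad 10r\log_2K\le\log z\le\frac{\log K\log_2X}{40\log X}.
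\end{equation}
In particular, every fixed power of $\log K$ is $X^{o(1)}$. An integer is \emph{smooth} if all its prime factors are at most $z$, and \emph{rough} if they all exceed $z$. Thus $\cE(f,\XX)$ is the sum of $\lambda_f(n)\XX(n)/\sqrt n$ over smooth $n$. A sum $W=\sum c(m)U(m)$ is \emph{admissible} if it is supported on smooth $m\le Y$ with no prime factor in $[X,2X]$.

Let $W_1,\dots,W_r$ be admissible, let $I\subseteq[r]$, and let $h$ be a smooth integer with $\log h\le(\log K)^2$. None of these may depend on $\mathbf f$. Define
\begin{align*}
\cA_I(h)&=\Avp\,\chi_p(h)\prod_{i=1}^rW_i(f_i,\chi_p)\prod_{i\in I}L_i(p),\\
\cB_I(h)&=\E\Big[\XX(h)\prod_{i=1}^rW_i(f_i,\XX)\prod_{i\in I}\cE(f_i,\XX)\Big].
\end{align*}
The primes above $z$ will contribute the factor
\[C_I=2^{|I|}\sum_{\substack{b_i\le Y\text{ rough }(i\in I)\\ \prod b_i=\square}}\ \prod_{i\in I}\frac{\lambda_{f_i}(b_i)}{\sqrt{b_i}},\]
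which depends on $\mathbf f$ but not on $h$ or on the $W_i$.

\subsection{Moments}
The next result is the main tool of the paper.

\begin{prop}\label{moments}
Fix $\epsilon>0$ and $\nu>2$, and put $\Omega=\prod_{i=1}^r\|W_i\|_\nu$. Then
\[\Avf|\cA_I(h)-C_I\cB_I(h)|\ll X^{\theta-1+\epsilon}\,\Omega.\]
Moreover $\frac12\le2^{-|I|}C_I\le2$ for all but a proportion $O(1/\log K)$ of $\mathbf f\in\cH^r$.
\end{prop}

The uniformity in the $W_i$ will give Theorem \ref{main}, and the uniformity in $h$ will give Theorem \ref{second}. The proof uses three lemmas. One bounds norms in the random models, one replaces $\chi_p$ by $\XX$, and one separates the smooth and rough parts of the approximate functional equation.

\begin{lemma}\label{rankin}
Fix an even integer $q\ge2$. Let $|c(n)|\le\tau(n)/\sqrt n$, with $c$ supported on integers whose prime factors are at most $K^2$. Then $\|\sum c(n)U(n)\|_q$ and $\|\sum c(n)\XX(n)\|_q$ are at most $(\log K)^{O(1)}$. If $c$ is supported on integers whose smooth part exceeds $Y$, both norms are $O(X^{-1})$.
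\end{lemma}

\begin{proof}
Let $n_z$ be the smooth part of $n$. Take $\alpha=0$ for the first claim and $\alpha=\log_2X/(4\log z)\le\frac14$ for the second. Since mixed moments are nonnegative, we may replace $c(n)$ by its majorant $\tau(n)n^{-1/2}(n_z/Y)^\alpha$. The sum then becomes $Y^{-\alpha}$ times a product of independent factors indexed by $\ell\le K^2$.

Put $t=\ell^{\alpha-1/2}$ for $\ell\le z$ and $t=\ell^{-1/2}$ otherwise, so that $t\le2^{-1/4}$. The $q$th moment of the factor at $\ell$ is a fixed power series in $t$. It converges for $|t|<1$, has constant term $1$, and has no linear term. It is therefore $1+O(t^2)$, and the norm is at most
\[Y^{-\alpha}\exp\big(O(z^{2\alpha}\log_2K)\big).\]
This proves the first claim. For the second, $z^{2\alpha}=\sqrt{\log X}$ and $Y^{-\alpha}\le X^{-2}$ by \eqref{range}.
\end{proof}

Put $D_u=\sum_{n\le N}U(n)n^{-1/2-u}$ and
\begin{equation}\label{mellin}
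\mathcal L_p(f,x)=2\sum_{n\le N}\frac{\lambda_f(n)x(n)}{\sqrt n}V_k\Big(\frac np\Big)=\frac1{\pi i}\int_{(1/\log K)}g_k(u)p^uD_u(f,x)\,du.
\end{equation}
Let
\[\cA'=\Avp\,\E\Big[\XX(h)\prod_{i=1}^rW_i(f_i,\XX)\prod_{i\in I}\mathcal L_p(f_i,\XX)\Big].\]

\begin{lemma}\label{signs}
We have $\Avf|\cA_I(h)-\cA'|\ll X^{\theta-1+\epsilon}\Omega$.
\end{lemma}

\begin{proof}
Trivially $W_i(f,x)\ll K\|W_i\|_2$ and $\mathcal L_p(f,x)\ll K$. So by Lemma \ref{afe}, replacing each $L_i(p)$ by $\mathcal L_p(f_i,\chi_p)$ changes $\cA_I(h)$ by $O(\Omega/K)$. Insert the integrals \eqref{mellin}, fix their variables $u_i$ for $i\in I$, and put $s=\sum u_i$. Write
\[\sum_nc_i(n)U(n)=\begin{cases}D_{u_i}W_i&(i\in I),\\ W_i&(i\notin I).\end{cases}\]
The coefficients $c_i$ are independent of $\mathbf f$ and are supported on $n\le NY\le K^{3/2}$. Choose an even $q$ with $1/q+1/\nu\le1/2$. Orthonormality, H\"older's inequality and Lemma \ref{rankin} give
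\begin{equation}\label{coeff}
\Big(\sum_n|c_i(n)|^2\Big)^{1/2}\le(\log K)^{O(1)}\|W_i\|_\nu.
\end{equation}

Admissibility allows us to use \eqref{hecke} with $x=\chi_p$. Apart from the factors $g_{k_i}(u_i)$, the difference of the two integrands is therefore
\[\sum_{n_1,\dots,n_r}e_s(hn_1\cdots n_r)\prod_{i=1}^rc_i(n_i)\lambda_{f_i}(n_i),\qquad e_s(n)=\Avp\,p^s\big(\chi_p(n)-\mathbf 1_{n=\square}\big).\]
By Lemma \ref{chars}, $e_s(hn_1\cdots n_r)\ll X^{\theta-1+\epsilon/2}(1+|s|)(\log K)^2$. By Lemma \ref{sieve} and \eqref{coeff}, the root mean square of this difference over $\mathbf f$ is
\[\ll X^{\theta-1+\epsilon/2}(1+|s|)(\log K)^{O(1)}\Omega.\]
The bound for $g_k$ in Lemma \ref{afe} is uniform in $k$, so we may integrate over the $u_i$ to conclude.
\end{proof}

Let $\cE_Y(f,\XX)$ be the sum of $\lambda_f(n)\XX(n)/\sqrt n$ over smooth $n\le Y$. Let $\cB'$ be $\cB_I(h)$ with $\cE_Y$ in place of $\cE$.

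\begin{lemma}\label{split}
We have $\Avf|\cA'-C_I\cB'|\ll X^{-1/2}\Omega$.
\end{lemma}

\begin{proof}
Write $n=n_zb$ with $n_z$ smooth and $b$ rough. Split $D_u=D^0_u+D^1_u+D^2_u$ according to the three conditions
\[n_z\le Y,\ b\le Y;\qquad n_z>Y,\ b\le Y;\qquad b>Y.\]
Insert \eqref{mellin} in $\cA'$ and expand the product. Each term has the shape met in the previous proof, with $e_s(n)$ replaced by $\mathbf 1_{n=\square}\Avp p^s$, which is bounded.

If a term contains a factor $D^1_u$, the second part of Lemma \ref{rankin} gains $X^{-1}$ in \eqref{coeff}. The mean absolute value of that term is thus $O(X^{-1}(\log K)^{O(1)}\Omega)$.

Suppose next that a term contains a factor $D^2_u$. For $j=0,1,2$ we can write $D^j_u=\sum_bU(b)b^{-1/2-u}D^j_{u,b}$, where $b$ is rough and $D^j_{u,b}$ is supported on smooth integers. As $W_i$ is also supported on smooth integers, the coefficients of $D^j_uW_i$ at integers with rough part $b$ have square sum at most
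\[b^{-1}\|D^j_{u,b}W_i\|_2^2\le b^{-1}(\log K)^{O(1)}\|W_i\|_\nu^2.\]
The condition $hn_1\cdots n_r=\square$ forces the product of the rough parts to be a square $m^2$, and here $m^2>Y$. By Lemma \ref{sieve}, the integrand has mean square
\[\ll(\log K)^{O(1)}\Omega^2\sum_{m>\sqrt Y}\frac{\tau_r(m^2)}{m^2}\ll Y^{-1/3}\Omega^2\le X^{-2}\Omega^2,\]
where $\tau_r$ is the $r$-fold divisor function. This is acceptable after integration.

There remains the term built from $D^0_u$ alone. We undo the Mellin integrals. Every index is at most $Y^2\le K^{1/2}$, so each $V_k$ may be replaced by $1$ at a cost of $O(\Omega/K)$. The sums over smooth and rough parts now separate. They involve independent sets of signs, so the term equals $C_I\cB'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
In $2^{-|I|}C_I$ the term with all $b_i=1$ equals $1$. Every other term has $\prod b_i=m^2$ with $m>z$. By Lemma \ref{sieve} and \eqref{range},
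\[\Avf\big|2^{-|I|}C_I-1\big|^2\ll(\log K)^{4r}\sum_{m>z}\frac{\tau_r(m^2)}{m^2}\ll(\log K)^{4r}z^{-1/2}\le\frac1{\log K}.\]
This proves the second assertion, and it shows that $\Avf|C_I|^2\ll1$.

For each $\mathbf f$, Lemma \ref{rankin} with $q=2r$ and H\"older's inequality give
\[\Big\|\prod_{i\in I}\cE(f_i,\XX)-\prod_{i\in I}\cE_Y(f_i,\XX)\Big\|_2\ll X^{-1}(\log K)^{O(1)}.\]
Hence
\[|\cB_I(h)-\cB'|^2\ll X^{-2}(\log K)^{O(1)}\,\E\prod_{i=1}^r|W_i(f_i,\XX)|^2.\]
Applying Lemma \ref{sieve} for each value of $\XX$, the last expectation has average $O((\log K)^{4r}\Omega^2)$ over $\mathbf f$. By Cauchy--Schwarz, $\Avf|C_I(\cB_I(h)-\cB')|\ll X^{-1/2}\Omega$. Since $\theta\ge\frac12$, the first assertion now follows from Lemmas \ref{signs} and \ref{split}.
\end{proof}

We end this section by simplifying the model. Let $\PP$ be a set of primes not exceeding $z$, and put
\[P_i=\sum_{\ell\in\PP}\frac{\lambda_{f_i}(\ell)\XX(\ell)}{\sqrt\ell},\qquad P_I=\sum_{i\in I}P_i.\]
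Each factor of $\cE(f,\XX)$ equals $\exp(\lambda_f(\ell)\XX(\ell)/\sqrt\ell+O(1/\ell))$. Averaging over the sign at a prime $\ell\notin\PP$ produces a factor $\cosh(O(\ell^{-1/2}))=\exp(O(1/\ell))$. So if $w\ge0$ depends only on the signs $\XX(\ell)$ with $\ell\in\PP$, then
\begin{equation}\label{model}
\E\Big[w\prod_{i\in I}\cE(f_i,\XX)\Big]=e^{O(\log_2K)}\,\E\big[w\,e^{P_I}\big].
\end{equation}

\section{Proofs of Theorems \ref{main} and \ref{second}}

In this section a statement holds for \emph{almost all} $\mathbf f$ if it fails for a proportion $O(1/\log K)$ of $\cH^r$. Write $|v|^2=\sum v_i^2$, so that $|v|^2<2$.

For Theorem \ref{main} the resonator approximates the indicator function of an event of probability $X^{-|v|^2/2}$. Its $L^2$ norm is about $X^{-|v|^2/4}$. Comparing these two quantities in Proposition \ref{moments} is what leads to \eqref{ball}.

\begin{proof}[Proof of Theorem \ref{main}]
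Condition \eqref{ball} is open, so it suffices to prove the theorem with $(1-3\epsilon)v_i$ in place of $v_i$ for all small $\epsilon>0$. By \eqref{ball}, if $\epsilon$ and $\nu-2>0$ are small enough then
\begin{equation}\label{budget}
\theta-1+2\epsilon-\frac{(1-\epsilon)^2|v|^2}{2\nu}<-\frac{|v|^2}2-\epsilon.
\end{equation}
Take $\log z=\log K/(10\log X\log_2X)$, which satisfies \eqref{range}. Let $\PP$ be the set of primes in $((\log K)^3,z]$ outside $[X,2X]$. By Mertens' theorem,
\[\sigma^2:=\sum_{\ell\in\PP}\frac1\ell=\Lambda+O(1),\qquad\text{and}\qquad\Lambda\ge\log_3K.\]
Put
\[t_i=v_i\sqrt{\log X},\qquad G=\frac1\sigma\sum_{\ell\in\PP}\frac{U(\ell)}{\sqrt\ell},\qquad G_i=G(f_i,\XX)=\frac{P_i}\sigma.\]
By Khintchine's inequality, $\|G\|_q$ and $\|G_i\|_q$ are at most $2\sqrt q$ for all $q\ge2$. For fixed $q$ we also have $\|e^{P_I}\|_q\le(\log K)^{O(1)}$. Finally, $\E e^{tU(\ell)}=\sum_jt^{2j}/(j!(j+1)!)\le e^{t^2/2}$ for real $t$, so
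\begin{equation}\label{tail}
\operatorname{Prob}(G\ge t)\le e^{-t^2/2}\qquad(t\ge0).
\end{equation}

\emph{The resonator.} Let $M=\lceil20\log X\rceil$ and $\operatorname{sinc}y=(\sin y)/y$, and define
\[\varphi_i(y)=\Big(\operatorname{sinc}\frac{y-t_i}{\epsilon t_i}\Big)^M.\]
Then $|\varphi_i|\le1$, and
\begin{equation}\label{window}
\varphi_i(y)^2\le X^{-6}\quad\text{if }|y-t_i|\ge\epsilon t_i,\qquad\varphi_i(y)^2\gg1\quad\text{if }|y-t_i|\le3r.
\end{equation}
The first bound uses $|\operatorname{sinc}y|\le\sin1$ for $|y|\ge1$, and the second uses $M\ll t_i^2$.

The function $\varphi_i$ is the Fourier transform of a measure of total variation $1$ on $[-\tau_i,\tau_i]$, where $\tau_i=M/(\epsilon t_i)\ll\sqrt{\log X}$. Let $n=\lfloor\log X\log_2X\rfloor$, and let $Q_i$ be the Taylor polynomial of $\varphi_i$ at $0$ of degree $n-1$. Then $|\varphi_i(y)-Q_i(y)|\le|\tau_iy|^n/n!$ for real $y$. So for every fixed $q\ge2$,
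\begin{equation}\label{taylor}
\|\varphi_i(G)-Q_i(G)\|_q\le\frac{(2\tau_i\sqrt{nq})^n}{n!}\le\big(2e\tau_i\sqrt{q/n}\big)^n\ll X^{-10},
\end{equation}
and the same holds with $G_i$ in place of $G$.

Set $W_i=Q_i(G)^2$. This is admissible because $z^{2n}\le Y$. By \eqref{hecke}, $W_i(f_i,\chi_p)=Q_i(G(f_i,\chi_p))^2\ge0$. We take $w(p)=\prod_iW_i(f_i,\chi_p)$, so that $\cS_I=\cA_I(1)$. From \eqref{tail}, \eqref{window} and \eqref{taylor},
\[\|W_i\|_\nu\ll X^{-(1-\epsilon)^2v_i^2/(2\nu)}.\]
By Proposition \ref{moments}, Markov's inequality and \eqref{budget}, almost all $\mathbf f$ satisfy
\begin{equation}\label{err1}
C_I\asymp1,\qquad\cS_I=C_I\cB_I(1)+O\big(X^{-|v|^2/2-\epsilon}\big)\qquad\text{for all }I\subseteq[r].
\end{equation}
Moreover, \eqref{model}, \eqref{taylor} and H\"older's inequality give
\begin{equation}\label{BZ}
\cB_I(1)=e^{O(\log_2K)}\big(Z_I+O(X^{-9})\big),\qquad Z_I=\E\Big[e^{P_I}\prod_{i=1}^r\varphi_i(G_i)^2\Big].
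\end{equation}

\emph{The main term.} Apply Lemma \ref{cov} with $\omega_\ell=1/(\sigma^2\ell)$ on $\PP$. It shows that $\E[G_iG_j]=\mathbf 1_{i=j}+O(1/\log K)$ for almost all $\mathbf f$. For such $\mathbf f$ we use Cram\'er's change of measure. Write $\sum_it_iG_i=\sum_{\ell\in\PP}a_\ell\XX(\ell)$. Then $a_\ell\ll\sqrt{(\log X)/\ell}$ and $\sum a_\ell^2=|v|^2\log X+o(1)$. Since every $\ell\in\PP$ exceeds $(\log K)^3$, the sums $\sum a_\ell^4$ and $\sum|a_\ell|^3/\sqrt\ell$ are $o(1)$. Hence
\[\E\exp\Big(\sum_it_iG_i\Big)=\prod_{\ell\in\PP}\cosh a_\ell=(1+o(1))X^{|v|^2/2}.\]

Consider the probability measure with density proportional to $\exp(\sum t_iG_i)$. Under it the signs are still independent, and $\XX(\ell)$ has mean $\tanh a_\ell$. Thus $G_i$ has mean $t_i+o(1)$ and variance at most $2$. By Chebyshev's inequality, the event that $|G_i-t_i|\le3r$ for all $i$ has probability at least $\frac12$. On this event $\sum t_iG_i=|v|^2\log X+O(\sqrt{\log X})$, so its probability under the original measure is at least $X^{-|v|^2/2-o(1)}$. On the same event $P_I\ge0$, and \eqref{window} gives
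\begin{equation}\label{Zlow}
Z_I\ge X^{-|v|^2/2-o(1)}.
\end{equation}
Combining \eqref{err1}, \eqref{BZ} and \eqref{Zlow}, we find that $\cS_I=e^{O(\log_2K)}Z_I$ for all $I$.

\emph{Conclusion.} Fix $j$, and split the expectation $Z_{[r]\setminus\{j\}}$ according to whether $G_j\ge(1-\epsilon)t_j$. By \eqref{window},
\[Z_{[r]\setminus\{j\}}\le e^{-(1-\epsilon)\sigma t_j}Z_{[r]}+X^{-6}(\log K)^{O(1)}.\]
By \eqref{Zlow}, the last term is at most half of the left side. Therefore
\[\cS_{[r]}\ge\exp\big((1-\epsilon)\sigma t_j-O(\log_2K)\big)\,\cS_{[r]\setminus\{j\}}>0.\]
Since $\log_2K=o(t_j)$, condition \eqref{detect} holds with $T_j=\exp((1-2\epsilon)\sigma t_j)$. As $\sigma t_j=(1+o(1))v_j\sqrt{\Lambda\log X}$, the theorem follows.
\end{proof}

For Theorem \ref{second} we use the coefficients of Bondarenko and Seip \cite{BS}, multiplied by a combination of Hecke eigenvalues. This resonator is far too long to be averaged over $\mathbf f$. However, its support is small and does not depend on $\mathbf f$, so Proposition \ref{moments} can be applied to one $h$ at a time.

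\begin{proof}[Proof of Theorem \ref{second}]
Again it suffices to obtain $(1-\epsilon)v_i$ in place of $v_i$ for all small $\epsilon>0$. Choose $\beta$ and $\epsilon$ with
\[|v|^2/4<\beta<1-\theta-4\epsilon.\]
Take $z=(\log K)^{10r}$. Then \eqref{range} holds with $\kappa=\frac12$, because $a\le1/(500r)$. Put
\[B=\sqrt{\frac{\log X\log_3X}{\log_2X}},\qquad H=\sqrt{\frac{\log X\log_2X}{\log_3X}},\qquad y_\ell=\log\frac\ell{\log X}.\]
Let $\PP$ be the set of primes with $(\log_3X)^2\le y_\ell\le\log_2X/\log_3X$. They all have size $(\log X)^{1+o(1)}$. Mertens' theorem and partial summation give
\begin{equation}\label{mertens}
\sum_{\ell\in\PP}\frac1\ell\ll\frac1{\log_3X},\qquad\sum_{\ell\in\PP}\frac1{\ell y_\ell}=(1+o(1))\frac{\log_3X}{\log_2X}.
\end{equation}

\emph{The resonator.} For $\ell\in\PP$ let
\[\rho(\ell)=\frac H{2\sqrt\ell\,y_\ell}\sum_{i=1}^rv_i\lambda_{f_i}(\ell),\qquad\rho_0(\ell)=\frac H{\sqrt\ell\,y_\ell}\sum_{i=1}^rv_i.\]
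Extend both multiplicatively to squarefree products of primes of $\PP$. Then $|\rho|\le\rho_0$, and $\rho_0$ does not depend on $\mathbf f$. From \eqref{mertens} and the lower bound for $y_\ell$,
\begin{equation}\label{small}
\max_{\ell\in\PP}\rho_0(\ell)=o(1),\qquad\sum_{\ell\in\PP}\rho_0(\ell)^2=o(\log X),\qquad\sum_{\ell\in\PP}\frac{\rho_0(\ell)}{\sqrt\ell}\ll B.
\end{equation}
Apply Lemma \ref{cov} with $\omega_\ell=1/(\ell y_\ell)$, for which $\sum\omega_\ell^2\ll1/\log K$. Together with \eqref{mertens}, it shows that almost all $\mathbf f$ satisfy
\begin{equation}\label{gain}
2\sum_{\ell\in\PP}\frac{\rho(\ell)\lambda_{f_j}(\ell)}{\sqrt\ell}=(v_j+o(1))B,\qquad\sum_{\ell\in\PP}\rho(\ell)^2y_\ell=\Big(\frac{|v|^2}4+o(1)\Big)\log X
\end{equation}
for every $j$.

Let $\cM$ be the set of squarefree products $m$ of primes of $\PP$ such that $y(m):=\sum_{\ell\mid m}y_\ell\le\beta\log X$. By Rankin's trick and \eqref{mertens},
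\[|\cM|\le X^\beta\prod_{\ell\in\PP}(1+e^{-y_\ell})\le X^\beta\exp\Big(\log X\sum_{\ell\in\PP}\frac1\ell\Big)=X^{\beta+o(1)}.\]
Define $R(x)=\sum_{m\in\cM}\rho(m)x(m)$ and take $w(p)=R(\chi_p)^2$. With all $W_i=1$ we have
\[\cS_I=\sum_{m,m'\in\cM}\rho(m)\rho(m')\cA_I(mm').\]
Here $mm'$ is smooth and $\log(mm')\le2\sum_{\ell\in\PP}\log\ell\le(\log K)^2$. By Cauchy--Schwarz and \eqref{small},
\[\Big(\sum_{m\in\cM}\rho_0(m)\Big)^2\le|\cM|\prod_{\ell\in\PP}(1+\rho_0(\ell)^2)\le X^{\beta+o(1)}.\]
So Proposition \ref{moments} gives
\[\Avf\Big|\cS_I-C_I\,\E\Big[R(\XX)^2\prod_{i\in I}\cE(f_i,\XX)\Big]\Big|\ll X^{\theta-1+\epsilon+\beta+o(1)}\ll X^{-2\epsilon}.\]
By Markov's inequality and \eqref{model}, almost all $\mathbf f$ satisfy
\begin{equation}\label{err2}
\cS_I=e^{O(\log_2K)}\,\E\big[R(\XX)^2e^{P_I}\big]+O(X^{-\epsilon})\qquad\text{for all }I\subseteq[r].
\end{equation}

\emph{The main term.} Fix $I$ and put $\gamma_\ell=\tanh(\ell^{-1/2}\sum_{i\in I}\lambda_{f_i}(\ell))$. By \eqref{mertens},
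\[e^{P_I}=(1+o(1))F,\qquad\text{where}\quad F=\prod_{\ell\in\PP}(1+\gamma_\ell\XX(\ell))>0.\]
Let $R^*=\prod_{\ell\in\PP}(1+\rho(\ell)\XX(\ell))$ be the untruncated resonator, and let $\Pi=\prod_{\ell\in\PP}(1+\rho(\ell)^2)\ge1$. By \eqref{small} and \eqref{gain},
\begin{equation}\label{full}
\E[(R^*)^2F]=\prod_{\ell\in\PP}\big(1+\rho(\ell)^2+2\rho(\ell)\gamma_\ell\big)=\Pi\exp\Big(B\sum_{i\in I}v_i+o(B)\Big).
\end{equation}

To account for the truncation, let $\delta=1/\log_2X$, so that $\delta y_\ell=o(1)$ on $\PP$. Every index $m$ occurring in $R^*-R(\XX)$ satisfies $e^{\delta y(m)}X^{-\delta\beta}\ge1$. Expanding the square, computing the expectation, and then taking absolute values, we get
\begin{align*}
\E[(R^*-R(\XX))^2F]&\le X^{-2\delta\beta}\prod_{\ell\in\PP}\big(1+\rho(\ell)^2e^{2\delta y_\ell}+2|\rho(\ell)\gamma_\ell|e^{\delta y_\ell}\big)\\
&\le\Pi\exp\Big(-2\delta\Big(\beta-\frac{|v|^2}4-o(1)\Big)\log X+O(B)\Big).
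\end{align*}
The second line uses \eqref{small} and \eqref{gain}. Since $B=o(\delta\log X)$, this is negligible compared with \eqref{full}. By the triangle inequality in $L^2$ with weight $F$, the estimate \eqref{full} therefore holds with $R(\XX)$ in place of $R^*$.

\emph{Conclusion.} Inserting this in \eqref{err2} gives
\[\cS_I=\Pi\exp\Big(B\sum_{i\in I}v_i+o(B)\Big)\qquad\text{for all }I\subseteq[r].\]
Hence \eqref{detect} holds with $T_j=\exp((1-\epsilon)v_jB)$, and the proof is complete.
\end{proof}

\end{document}
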